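\documentclass[prb,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\text{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Exact disorder averages for a ring of any length from the
  logarithmic derivative of the wave-function.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study a particle in a Gaussian white noise potential on a ring of
  length $L$ threaded by a magnetic flux. Using the logarithmic
  derivative of the wave-function, we evaluate the averaged density of
  states exactly, for every length, energy, flux and disorder strength,
  as a rapidly convergent sum of partition functions of radial quartic
  oscillators. It approaches the Frisch--Lloyd--Halperin result
  exponentially fast in $L$. We also obtain the joint distribution of
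  all the levels: the integrals of the logarithmic derivative over the
  ring and over the spectral gaps are independent exponential variables
  at every $L$. On a long ring, all unfolded level spacings in a fixed
  energy window equal these variables up to a relative error
  $L^{-1/2+\epsilon}$. This gives the limit laws of the largest and the
  smallest spacing.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The white noise potential in one dimension has been a reference model for
disordered systems since Frisch and Lloyd\cite{FL} and
Halperin\cite{Halperin} found its density of states from the Riccati
equation for the logarithmic derivative $\phi=\psi'/\psi$. Their formula,
made rigorous by Fukushima and Nakao\cite{FN}, describes an infinite
system, as do its recent extensions to several channels\cite{Fyodorov}.
Poisson statistics for the levels in a microscopic window was proved by
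Molchanov\cite{Molchanov} for Markov potentials and by Dumaz and
Labb\'e\cite{DL} for white noise. For lattice models in the localized
regime, Germinet and Klopp\cite{GK} found the limiting empirical
distribution of the spacings in a macroscopic window.

Less is known about a ring of finite length. Van Biljon and
Scholtz\cite{vBS} proposed to compute its disorder averages by changing
variables from the potential to $\phi$. They approximated the density of
states in three separate energy ranges, each with an undetermined
normalization, and left magnetic fields to future work. Cambronero and
McKean\cite{CM} had obtained a rigorous functional integral of this kind
for the lowest level, whose tails were later analysed in
Ref.~\onlinecite{CRR}. In the limit of weak disorder, rings with a flux
were treated by Dorokhov\cite{Dorokhov}, by Nakhmedov \textit{et
  al.}\cite{NFO}, who calculated the density of states, and by
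Ancliff\cite{Ancliff}, who used harmonic analysis on $SU(1,1)$. To our
knowledge, neither the density of states of the finite ring at arbitrary
disorder nor the joint distribution of all its levels has been obtained.

In this paper we obtain both, without approximation, by studying the
integral of $\phi$ around the ring. For the density of states we write its
exponential moments as traces, which can be averaged exactly. The trace we
use is the character of the holomorphic discrete series of
$SL(2,\mathbb{R})$, a simple case of the fixed point formula of Atiyah and
Bott\cite{AB}. Representations of this group were applied to generalized
Lyapunov exponents by Comtet \textit{et al.}\cite{CTT}, and the quartic
interaction produced by the average is familiar from the replica
method\cite{Cardy}.

For the joint distribution we change variables from the potential to the
Birkhoff coordinates of the Korteweg--de Vries (KdV)
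equation\cite{FM,KP,KMT}. The idea of writing a Gibbs measure in
action-angle variables appears in the work of McKean and
Vaninsky\cite{MV} on the cubic Schr\"odinger equation, and canonical
spectral coordinates have been used for the Gibbs measures of the Toda
chain\cite{GGKL}. Quastel and Valk\'o\cite{QV} proved that the KdV flow
preserves white noise. Invariance does not determine the distribution of
the conserved actions, which is what we need.

In section \ref{sec:form} we set up the formalism for a fixed potential.
In section \ref{sec:any} we average over the disorder and derive the two
main results, the density of states (\ref{eq:dos}) and the joint
distribution (\ref{eq:free}). In section \ref{sec:long} we apply them to
long rings, and obtain the finite size corrections (\ref{eq:corr}) and the
level spacings (\ref{eq:spacing}). The supporting estimates are proved in
two appendices.

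\section{Formalism}
\label{sec:form}

We consider the equation $-\psi''+V\psi=E\psi$ on $[0,L]$, with the
boundary condition $(\psi,\psi')(L)=e^{\ii\theta}(\psi,\psi')(0)$, where
$\theta/2\pi$ is the flux in units of the flux quantum. The potential has
the weight $\exp(-l\int V^2dx)$ used in Ref.~\onlinecite{vBS}. We measure
lengths in units of $2l^{1/3}$, so that
\begin{equation}
  \label{eq:noise}
  \langle V(x)V(y)\rangle=4\,\delta(x-y).
\end{equation}
A general disorder strength is recovered by $L\to L/(2l^{1/3})$ and
$E\to4l^{2/3}E$. The levels are $E_1(\theta)\le E_2(\theta)\le\dots$, and
$N(E,\theta)$ is the number of levels not exceeding $E$. The letters $c$
and $C$ denote positive non-random constants.

Precisely, $V=B'$, where $B$ is a Brownian motion with $B(0)=0$. The
Schr\"odinger equation stands for the system
\begin{equation}
  \label{eq:system}
  \psi'=B\psi+\psi^{[1]},\qquad
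  (\psi^{[1]})'=-(E+B^2)\psi-B\psi^{[1]},
\end{equation}
which has continuous coefficients. The transfer matrix $M(E)$ maps
$(\psi,\psi')(0)$ to $(\psi,\psi')(L)$.

\subsection{The quasi-momentum}
\label{sec:kappa}

We use the following facts from Floquet theory, which remain valid for
potentials in the Sobolev space $H^{-1}$, and hence for white
noise\cite{Korotyaev,KMT}. We have $\Tr M=2\cos\kappa$, where the
quasi-momentum $\kappa(E)$ is analytic with $\im\kappa>0$ for $\im E>0$,
and is continuous up to the real axis. On the $n$th band $\kappa$ is real
and increases from $(n-1)\pi$ to $n\pi$, and $E_n(\theta)$ is the point of
this band at which $\cos\kappa=\cos\theta$. On the gap $G_n$ between bands
$n$ and $n+1$ we have $\re\kappa=n\pi$, and below the first band
$\re\kappa=0$. Thus, for real $E$ and almost every $\theta$, $N(E,\theta)$
counts the integers $j$ with $|\theta+2\pi j|<\re\kappa$. Its Fourier
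coefficients are
\begin{equation}
  \label{eq:fourier}
  \int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{\pm\ii m\theta}N(E,\theta)=
  \begin{cases}
    \re\kappa/\pi, & m=0,\\
    \im e^{\ii m\kappa}/(\pi m), & m\ge1.
  \end{cases}
\end{equation}
Here $\sin(m\re\kappa)=\im e^{\ii m\kappa}$ because $\kappa$ is real on
the bands and both sides vanish elsewhere.

The number $\re\kappa/\pi$ differs by at most one from the number of
Dirichlet levels below $E$, and the latter is additive, up to one, when an
interval is cut in two. Also $\im\kappa\le\log\|M\|$. Bounding the
rotation and the growth of the solutions of (\ref{eq:system}) on each unit
interval therefore gives, for any compact real interval $J$,
\begin{equation}
  \label{eq:apriori}
  \sup_{E\in J}\bigl(|\kappa|+\log\|M\|\bigr)
  \le C\sum_{k=1}^{\lceil L\rceil}(1+b_k^2),
\end{equation}
where $b_k$ is the oscillation of $B$ on $[k-1,k]$. The $b_k$ are
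independent, identically distributed, and have all moments.

\subsection{The Riccati flow}
\label{sec:riccati}

Let $\im E>0$. From (\ref{eq:system}) we have
\begin{equation}
  \label{eq:current}
  (\im\bar\psi\psi')'=-\im E\,|\psi|^2.
\end{equation}
Hence, if $\phi=\psi'/\psi$ lies in the upper half plane at $x=L$, it is
finite and lies there on all of $[0,L]$. Writing $z(t)=\phi(L-t)$, the
Riccati equation $V=E+\phi'+\phi^2$ becomes
\begin{equation}
  \label{eq:riccati}
  z(t)=z+b(t)+\int_0^tz(t')^2dt',\qquad b(t)=Et-B(L)+B(L-t).
\end{equation}
The map $g(z)=z(L)$ is a M\"obius map of the upper half plane into itself,
and we fix the branch
\begin{equation}
  \label{eq:branch}
  \log g'(z)=2\int_0^Lz(t)\,dt.
\end{equation}

The Floquet solution with multiplier $e^{\ii\kappa}$ has
$\im\bar\psi\psi'>0$, by (\ref{eq:current}) and $|e^{\ii\kappa}|<1$. Its
logarithmic derivative is periodic, so $z_*=\phi(0)$ is a fixed point of
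$g$ in the upper half plane, and
\begin{equation}
  \label{eq:kappa}
  \ii\kappa=\int_0^L\phi\,dx=\tfrac12\log g'(z_*).
\end{equation}
No multiple of $2\pi\ii$ is missing, since both sides are continuous in
$E$ and become real below the spectrum, where the Floquet solution has no
zeros.

We show in Appendix \ref{sec:moments} that
\begin{equation}
  \label{eq:contract}
  \im g(z)\ge a\,(1+|g(z)|^2)\qquad\text{for all $z$},
\end{equation}
where $a>0$ is random and $1/a$ has all moments. In the disc coordinate
$\zeta=(z-\ii)/(z+\ii)$, the image of $g$ therefore lies in
$|\zeta|^2\le1-2a$. It follows that $g$ is the composition of a real
M\"obius map, a contraction $\zeta\mapsto\lambda\zeta$ with
$0<\lambda\le1-a$, and a second real M\"obius map.

\subsection{Oscillator representation}
\label{sec:osc}

For $s>0$ we introduce on $L^2((0,\infty),r^{2s-1}dr)$ the operators
\begin{equation}
  X=r^2,\qquad T=-\frac{d^2}{dr^2}-\frac{2s-1}{r}\frac{d}{dr}.
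\end{equation}
Here $T$ is defined by the form $\|f'\|^2$ on its maximal domain, so that
it is the radial kinetic energy in $2s$ dimensions. The Gaussians
$f_z=e^{\ii zr^2/2}$, $\im z>0$, belong to the domain of $T$. They span a
dense subspace, since
\begin{equation}
  \label{eq:laguerre}
  \tilde f_\zeta\equiv(1-\zeta)^{-s}f_z=\sum_{n\ge0}\zeta^n\ell_n,\qquad
  \ell_n=L_n^{(s-1)}(r^2)\,e^{-r^2/2},
\end{equation}
and the Laguerre functions $\ell_n$ form an orthogonal basis.
Differentiation gives $\frac{\ii}{2}Tf_z=(z^2\partial_z+sz)f_z$, and so
\begin{equation}
  \label{eq:elementary}
  e^{\ii tT/2}f_z=(1-tz)^{-s}f_{z/(1-tz)},\qquad
  e^{\ii vX/2}f_z=f_{z+v}.
\end{equation}

We now divide $[0,L]$ into $k$ steps of length $h=L/k$ and form the
product, with later steps to the left,
\begin{equation}
  \label{eq:product}
  U_k=\prod_{j=1}^{k}e^{\ii[b(jh)-b(jh-h)]X/2}\,e^{\ii hT/2}.
\end{equation}
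Since $\im E>0$, we have $\|U_k\|\le1$. By (\ref{eq:elementary}),
$U_kf_z=\exp(s\int_0^Lz_k\,dt)f_{z_k(L)}$, where $z_k$ solves
(\ref{eq:riccati}) with $b(t)$ replaced by $b(h\lfloor t/h\rfloor)$. These
step functions converge uniformly to $b$, and $z(t)$ is bounded, so
$z_k\to z$ uniformly by Gronwall's inequality. Thus $U_k$ converges
strongly to a contraction $U$ with
\begin{equation}
  \label{eq:U}
  Uf_z=g'(z)^{s/2}f_{g(z)}.
\end{equation}

Equation (\ref{eq:U}) keeps its form if we use $\tilde f_\zeta$ and
express $g$ in the coordinate $\zeta$. It also respects the composition of
maps, up to a phase from the choice of branch. The real M\"obius maps are
generated by the maps in (\ref{eq:elementary}) with $t$ and $v$ real, so
they give unitary operators. By (\ref{eq:laguerre}), the map
$\zeta\mapsto\lambda\zeta$ gives $\ell_n\mapsto\lambda^{n+s/2}\ell_n$. The
factorization of $g$ therefore shows that $U$ is of trace class, with
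\begin{equation}
  \label{eq:tracenorm}
  \|U\|_1=\frac{\lambda^{s/2}}{1-\lambda}\le\frac1a.
\end{equation}

To evaluate the trace we conjugate by a real M\"obius map that moves $z_*$
to $\zeta=0$. This leaves $\log g'(z_*)$ unchanged. Comparing powers of
$\zeta$ in (\ref{eq:U}) shows that $U\ell_n$ equals
$g'(z_*)^{n+s/2}\ell_n$ plus a combination of $\ell_0,\dots,\ell_{n-1}$.
Using (\ref{eq:kappa}), we obtain
\begin{equation}
  \label{eq:character}
  \Tr U=\frac{e^{\ii s\kappa}}{1-e^{2\ii\kappa}}.
\end{equation}

\subsection{Action variables}
\label{sec:actions}

To describe all energies at once, we separate the mean $\bar V=B(L)/L$ and
rescale the ring to unit length, setting $q(y)=L^2[V(Ly)-\bar V]$. This
replaces $E$ by $L^2(E-\bar V)$ and leaves $\kappa$ unchanged. Let
$H_0^{-1}$ and $L_0^2$ be the real spaces $H^{-1}$ and $L^2$ on the unit
ring, restricted to mean zero. We use the following theorem of Kappeler
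and P\"oschel\cite{KP} and of Kappeler, M\"ohr and Topalov\cite{KMT} (see
Ref.~\onlinecite{KMMT} for summaries). There is a map
$\Phi:q\mapsto(u_n,v_n)_{n\ge1}$ with these properties.
\begin{enumerate}
\item[(i)] $\Phi$ is a real analytic diffeomorphism from $H_0^{-1}$ onto
  the Hilbert space $\mathfrak h$ of sequences with
  $\sum(u_n^2+v_n^2)/n<\infty$. It restricts to one from $L_0^2$ onto the
  sequences with $\sum n(u_n^2+v_n^2)<\infty$.
\item[(ii)] For the bracket
  $\{F,F'\}=\int_0^1\nabla F\,\partial_y\nabla F'\,dy$, where $\nabla$ is
  the $L^2$ gradient, $\{u_n,v_m\}=\delta_{nm}$ and
  $\{u_n,u_m\}=\{v_n,v_m\}=0$.
\item[(iii)] The actions $I_n=(u_n^2+v_n^2)/2$ determine the band edges of
  $q$, and hence its quasi-momentum. In our variables they are
  \begin{equation}
    \label{eq:action}
    I_n=\frac{2L^2}{\pi}\int_{G_n}\im\kappa(E)\,dE.
  \end{equation}
\item[(iv)] On $L_0^2$ one has the Parseval identity
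  $\frac12\int_0^1q^2dy=\sum_n2\pi nI_n$.
\end{enumerate}

\section{Rings with Gaussian disorder}
\label{sec:gauss}

\subsection{Arbitrary length}
\label{sec:any}

\subsubsection{Density of states}

The increments of $b$ in (\ref{eq:product}) are independent, and each is
$Eh$ plus a real centred Gaussian of variance $4h$. Therefore
\begin{equation}
  \langle U_k\rangle=
  \bigl(e^{-h(X^2-\ii EX)/2}\,e^{\ii hT/2}\bigr)^k.
\end{equation}
As $k\to\infty$, the left hand side converges weakly to $\langle U\rangle$
by dominated convergence. On the right we use Trotter's product formula,
whose hypotheses are checked in Appendix \ref{sec:traces}. This gives
\begin{equation}
  \label{eq:H}
  \langle U\rangle=e^{-LH_s},\qquad H_s=\tfrac12(X^2-\ii T-\ii EX).
\end{equation}
By (\ref{eq:tracenorm}), $\langle\|U\|_1\rangle$ is finite. Thus
$e^{-LH_s}$ is of trace class, and the trace commutes with the average.

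A complex dilation of $r$, also carried out in Appendix \ref{sec:traces},
shows that $H_s$ has the same eigenvalues $\mu_j^{(s)}(E)$, with the same
algebraic multiplicities, as
\begin{equation}
  \label{eq:K}
  K_s(E)=\frac{\omega}{2}\left(-\frac{d^2}{dr^2}
    -\frac{2s-1}{r}\frac{d}{dr}+\omega Er^2+r^4\right),
  \qquad\omega=e^{-\ii\pi/3}.
\end{equation}
We prove there that the partition function
\begin{equation}
  \label{eq:Z}
  Z_s(E)=\Tr e^{-LK_s(E)}=\sum_je^{-L\mu_j^{(s)}(E)}
\end{equation}
equals $\Tr e^{-LH_s}$ for $\im E>0$. It extends to an analytic function
of $E\in\mathbb{C}$ and $\re s>-1$, with $Z_0=1+Z_2$. For real $s\ge1$ it
satisfies
\begin{equation}
  \label{eq:Zbound}
  |Z_s(E)|\le\sum_je^{-L\re\mu_j^{(s)}}\le
  \frac{\exp\left(\frac12L|E|^2-\frac38Ls^{4/3}\right)}{1-e^{-L}}.
\end{equation}

Averaging (\ref{eq:character}) now gives
$Z_s=\langle e^{\ii s\kappa}/(1-e^{2\ii\kappa})\rangle$ for $\im E>0$. The
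denominator cancels when we subtract the same identity with $s+2$ in place
of $s$, so that
\begin{equation}
  \label{eq:moments}
  \langle e^{\ii s\kappa(E)}\rangle=Z_s(E)-Z_{s+2}(E),\qquad s>0.
\end{equation}
Since $|e^{\ii s\kappa}|\le1$, this extends to real $E$ by dominated
convergence. For real $E$ we may also differentiate at $s=0$, using
$|e^{\ii s\kappa}-1|\le s|\kappa|$ and (\ref{eq:apriori}). We find
\begin{equation}
  \label{eq:F}
  \ii\langle\kappa(E)\rangle=F(E)\equiv
  \partial_s\bigl[Z_s(E)-Z_{s+2}(E)\bigr]_{s=0}.
\end{equation}

These are the averages of all the Fourier coefficients in
(\ref{eq:fourier}). By (\ref{eq:Zbound}) the averaged Fourier series
converges to a continuous function $R(E,\theta)$, which for each $E$
equals $\langle N(E,\theta)\rangle$ at almost every $\theta$. An arbitrary
$\theta$ is a limit of such values. The levels are continuous in $\theta$,
and $N\le1+\re\kappa/\pi$, so Fatou's lemma gives
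$\langle N(E-\epsilon,\theta)\rangle\le R(E,\theta)\le\langle
N(E,\theta)\rangle$ for all $E$ and $\epsilon>0$. Continuity of $R$ then
forces equality. We conclude that, \emph{for every $L>0$ and all real $E$
  and $\theta$},
\begin{subequations}
  \label{eq:dos}
  \begin{equation}
    \label{eq:dos_a}
    \langle N(E,\theta)\rangle=\frac1\pi\im\left[F(E)+
      2\sum_{m=1}^\infty\frac{Z_m(E)-Z_{m+2}(E)}{m}\cos m\theta\right],
  \end{equation}
  and the averaged density of states per unit length is
  \begin{equation}
    \label{eq:dos_b}
    \langle\rho(E,\theta)\rangle=\frac1{\pi L}\im\left[F'(E)+
      2\sum_{m=1}^\infty\frac{Z_m'(E)-Z_{m+2}'(E)}{m}\cos m\theta\right].
  \end{equation}
\end{subequations}

This one expression covers the three energy ranges of
Ref.~\onlinecite{vBS} and the crossovers between them, fixes the
normalization, and includes the flux. By (\ref{eq:Zbound}) and Cauchy's
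estimates, the $m$th term is $O(e^{-3Lm^{4/3}/8})$, locally uniformly in
$E$. This justifies the differentiation. It also shows that the averaged
density of states extends to an entire function of both $E$ and $\theta$.

\subsubsection{Joint distribution of the levels}

The rescaled potential $q$ is a white noise of mean zero and strength
$\sigma=4L^3$, and is independent of $\bar V$. Properties (ii) and (iv)
suggest that $\Phi$ has a constant Jacobian and turns the weight
$\exp(-\int q^2dy/2\sigma)$ into a product. This is only formal, since
there is no flat measure in infinite dimensions and both sides of (iv) are
almost surely infinite. We therefore work with one coordinate at a time.

Fix $n$, let $\beta_n=2\pi n/\sigma$, and let $Y(q)=\partial_y\nabla v_n$.
By (i), $\nabla v_n$ is a continuous map from $H_0^{-1}$ to $H^1$, so $Y$
is a continuous map from $H_0^{-1}$ to $L_0^2$. By (ii), $d\Phi$ sends $Y$
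to the constant vector $e=\partial/\partial u_n$. Differentiating (iv)
along $Y$ gives
\begin{equation}
  \label{eq:qY}
  \int_0^1q\,Y(q)\,dy=2\pi n\,u_n(q),\qquad q\in L_0^2.
\end{equation}
The right hand side remains continuous on $H_0^{-1}$, and this will let us
pass to white noise.

Call an open ball of $\mathfrak h$ small if $q$, $d\Phi$ and $Y$ are
bounded on its preimage. By (i), every point is the centre of a small
ball. Let $\Psi$ be a bounded $C^1$ function on $\mathfrak h$, with
bounded derivative and with support in a small ball. Let $\Pi$ be the
projection onto the Fourier modes of order at most $k$. On the range of
$\Pi$ the vector field $\Pi Y$ has zero divergence, because its derivative
is the product of the antisymmetric matrix $\partial_y$ and the Hessian of
$v_n$. The function $\Psi\circ\Phi$ has compact support on this range.
Finite dimensional Gaussian integration by parts and (\ref{eq:qY}) thus
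give
\begin{equation}
  \bigl\langle d(\Psi\circ\Phi)_{\Pi q}[\Pi Y(\Pi q)]\bigr\rangle
  =\beta_n\bigl\langle(\Psi\circ\Phi)(\Pi q)\,u_n(\Pi q)\bigr\rangle.
\end{equation}
Both integrands are bounded uniformly in $k$, and almost surely
$\Pi q\to q$ and $\Pi Y(\Pi q)\to Y(q)$ in $H_0^{-1}$. If $\nu$ denotes
the distribution of $\Phi(q)$, the limit $k\to\infty$ is
\begin{equation}
  \label{eq:ibp}
  \int\frac{\partial\Psi}{\partial u_n}\,d\nu=\beta_n\int u_n\Psi\,d\nu.
\end{equation}
This is a local form of the classical Kubo--Martin--Schwinger
condition\cite{GV}. Replacing $\Psi$ by $e^{\beta_nu_n^2/2}\Psi$, we see
that the measure $\tilde\nu=e^{\beta_nu_n^2/2}\nu$ satisfies
$\int\partial\Psi/\partial u_n\,d\tilde\nu=0$.

We next remove the restriction to small balls. Fix $w\in\mathfrak h$ and
$t>0$. The segment from $w$ to $w+te$ is compact, so there is an
$\epsilon>0$ such that every ball of radius $\epsilon$ centred on it is
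small. If $\Psi$ is supported in the ball of this radius about $w$, then
$\int\Psi(\,\cdot-t'e)\,d\tilde\nu$ has zero derivative for
$0\le t'\le t$. Such functions determine a finite measure on the ball, so
$\tilde\nu$ and its translate by $te$ agree near $w$. As $\mathfrak h$ is
separable, they agree everywhere.

The measure $\tilde\nu$ is thus invariant under translations of $u_n$, and
it is finite on sets where $u_n$ is bounded. It is therefore the product
of Lebesgue measure in $u_n$ and a finite measure in the other
coordinates. Under $\nu$, then, $u_n$ is a centred Gaussian of variance
$1/\beta_n$, independent of the family of all other coordinates. The same
argument with $Y=-\partial_y\nabla u_n$ applies to $v_n$. Since this holds
for every $n$, all the coordinates are mutually independent.

We now pass to polar coordinates, with $\xi_n=\beta_nI_n$ and with
$\vartheta_n$ the polar angle of $(u_n,v_n)$. By (\ref{eq:action}) we
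conclude that, \emph{for every $L>0$, the variables}
\begin{subequations}
  \label{eq:free}
  \begin{equation}
    \label{eq:xi}
    \xi_n=\frac nL\int_{G_n}\im\kappa(E)\,dE,\qquad n=1,2,\dots,
  \end{equation}
  \emph{are independent and exponentially distributed with mean one.}
  More generally, the average of any integrable observable is
  \begin{equation}
    \label{eq:free_b}
    \langle\widehat O\rangle=\sqrt{\frac{L}{8\pi}}
    \int d\bar V\,e^{-L\bar V^2/8}
    \int\prod_{n=1}^\infty
    \left(e^{-\xi_n}d\xi_n\frac{d\vartheta_n}{2\pi}\right)
    \widehat O[\bar V,\xi,\vartheta].
  \end{equation}
\end{subequations}
By (iii), $\bar V$ and the $\xi_n$ determine every level at every flux, so
(\ref{eq:free}) gives the joint distribution of the whole spectrum. The
angles enter only the wave-functions. Since the KdV flow rotates the
angles at rates fixed by the actions, its preservation of white
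noise\cite{QV} is also a consequence of (\ref{eq:free}).

\subsection{Long ring limit}
\label{sec:long}

For the infinite system, the integrated density of states
$\cN=\lim N/L$ and the Lyapunov exponent $\gamma=\lim L^{-1}\log\|M\|$
exist at each real $E$, almost surely and in the mean. In our units they
are\cite{Halperin,FN,LGP}
\begin{equation}
  \label{eq:halperin}
  \frac1{\cN(E)}=\sqrt\pi\int_0^\infty\frac{dt}{\sqrt t}\,e^{-Et-t^3/3},
  \qquad\gamma(E)=\frac{\cN'(E)}{\cN(E)}.
\end{equation}
In particular $\cN$, $\cN'$ and $\gamma$ are continuous and positive.

\subsubsection{Density of states}

Let $E$ be real. If $f$ is a normalized eigenvector of (\ref{eq:H}) with
eigenvalue $\mu$, then
\begin{equation}
  \label{eq:range}
  \re\mu=\tfrac12\|Xf\|^2>0,\qquad
  \im\mu=-\tfrac12\bigl(\|f'\|^2+E\|rf\|^2\bigr).
\end{equation}
Together with (\ref{eq:Zbound}), this shows that
\begin{equation}
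  \delta(E)=\min_{m=1,2,\dots}\ \min_j\ \re\mu_j^{(m)}(E)
\end{equation}
is attained and is positive. The bound (\ref{eq:Zbound}) at $L=1$ also
shows that the sum over $m$ in (\ref{eq:dos_a}) is $O(e^{-\delta L})$ for
$L\ge1$.

To treat $F$, we use the decomposition $K_0=0\oplus K_2$ of Appendix
\ref{sec:traces}. Let $0<\delta'<\min_j\re\mu_j^{(2)}(E)$. In a small
complex neighbourhood of $(0,E)$, the operator $K_s$ has one simple
eigenvalue $\mu_*$, which is analytic and vanishes at $s=0$. Its other
eigenvalues, and those of $K_{s+2}$, have real part above $\delta'$. This
follows from analytic perturbation theory, since the spectra lie in a
fixed sector of half-angle less than $\pi/2$. The trace norms at $L=1$ are
locally bounded, so
$Z_s-Z_{s+2}=e^{-L\mu_*}+O(e^{-\delta'L})$ uniformly in the neighbourhood.
Cauchy's estimate gives
\begin{equation}
  \label{eq:Flong}
  F=-L\,\partial_s\mu_*|_{s=0}+O(e^{-\delta'L}).
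\end{equation}
The resulting term linear in $L$ in (\ref{eq:dos_a}) must be $L\cN$. Hence,
uniformly in $\theta$,
\begin{subequations}
  \label{eq:corr}
  \begin{equation}
    \langle N(E,\theta)\rangle=L\cN(E)+O(e^{-\delta'L})
    \qquad\text{for every }\delta'<\delta(E).
  \end{equation}
  The estimates persist for complex energies near $E$, so
  $\langle\rho\rangle=\cN'+O(e^{-\delta'L})$ as well.

  For $E\ge0$ the rate is exact. Let $m$ be the largest integer at which
  $\delta(E)$ is attained. By (\ref{eq:range}) all the imaginary parts are
  negative, and so
  $e^{\delta L}\im(Z_m-Z_{m+2})=\sum\sin(L|\im\mu_j^{(m)}|)+o(1)$. The sum
  runs over the finitely many eigenvalues with real part $\delta$, and it
  does not tend to zero. Since a Fourier coefficient bounds the supremum
  from below,
  \begin{equation}
    \limsup_{L\to\infty}\frac1L\log\sup_\theta
    \bigl|\langle N(E,\theta)\rangle-L\cN(E)\bigr|=-\delta(E),
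    \qquad E\ge0.
  \end{equation}

  At $E=0$ the operator $2K_m/\omega$ is self-adjoint. Multiplication by
  $r^{m-1}$ turns it into the planar oscillator $-\nabla^2+r^4$ with
  angular momentum $m-1$. The ground state of this oscillator is
  non-degenerate and belongs to $m=1$. If $\varepsilon_0$ is its energy,
  (\ref{eq:dos_a}) and (\ref{eq:Flong}) give
  \begin{equation}
    \langle N(0,\theta)\rangle=L\cN(0)+\frac2\pi e^{-\varepsilon_0L/4}
    \left[\cos\theta\,\sin\frac{\sqrt3\,\varepsilon_0L}{4}+o(1)\right].
  \end{equation}
\end{subequations}

\subsubsection{Level spacings}

Fix a compact interval $J$ of positive length and $0<\epsilon<\frac12$.
Let $J'$ be $J$ extended by $2$ at each end, and let
$\kappa_\infty=\pi\cN+\ii\gamma$. In Appendix \ref{sec:moments} we prove
that, for every $p\ge2$ and $\epsilon'>0$,
\begin{equation}
  \label{eq:concentration}
  \int_{J'}\langle|\kappa-L\kappa_\infty|^p\rangle\,dE
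  \le CL^{p(1/2+\epsilon')},\qquad L\ge1.
\end{equation}
We take $p=20/\epsilon$ and $\epsilon'=\epsilon/4$. With probability
tending to one we then have
\begin{equation}
  \label{eq:event}
  \int_{J'}|\kappa-L\kappa_\infty|^pdE\le L^{p(1+\epsilon)/2},\qquad
  \sup_{J'}|\kappa|\le CL,\qquad
  L^{-2}\le\xi_n\le L^{1/2}\quad(n\le CL).
\end{equation}
The three statements follow from Markov's inequality, from
(\ref{eq:apriori}) and the law of large numbers, and from (\ref{eq:free}),
respectively. We work on this event, with $L$ large. H\"older's inequality
gives, for every measurable $A\subset J'$ with $|A|\ge L^{-5}$,
\begin{equation}
  \label{eq:holder}
  \frac1{|A|}\int_A|\kappa-L\kappa_\infty|\,dE\le L^{1/2+3\epsilon/4}.
\end{equation}
On the bands $\im\kappa=0$, so the integrand is at least $cL$. The bands
therefore occupy a total length less than $L^{-5}$ in $J'$.

Suppose that $E_n(\theta)\in J$. Then $G_n$ begins within $L^{-5}$ of $J$,
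and $n\le CL$. On $G_n$ we have $n=\re\kappa/\pi$. For an interval
$A\subset G_n\cap J'$ with $|A|\ge L^{-5}$, (\ref{eq:event}),
(\ref{eq:holder}) and $\cN\gamma=\cN'$ give
\begin{equation}
  \label{eq:gap}
  \frac nL\int_A\im\kappa\,dE
  =\frac1{\pi L}\int_A\re\kappa\,\im\kappa\,dE
  =\bigl[1+O(L^{-1/2+3\epsilon/4})\bigr]L\int_A\cN'dE.
\end{equation}
If $|G_n|>1$ we could take $|A|=1$ and obtain $\xi_n\ge cL$, contrary to
(\ref{eq:event}). Thus $G_n$ and its two neighbouring bands lie in $J'$.
Moreover $L^{-2}\le\xi_n\le C^2L|G_n|$, so $|G_n|\ge cL^{-3}$ and we may
take $A=G_n$ in (\ref{eq:gap}). The interval
$[E_n(\theta),E_{n+1}(\theta)]$ contains $G_n$ and is longer by at most
$2L^{-5}$, which is a relative change of $O(L^{-2})$.

We conclude that, \emph{with probability tending to one as $L\to\infty$,
  simultaneously for all $\theta$ and all $n$ with $E_n(\theta)\in J$},
the unfolded spacings satisfy
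\begin{equation}
  \label{eq:spacing}
  \left|\frac{S_n}{\xi_n}-1\right|\le L^{-1/2+\epsilon},\qquad
  S_n=L\bigl[\cN(E_{n+1}(\theta))-\cN(E_n(\theta))\bigr].
\end{equation}

Convergence of the local statistics\cite{DL}, or of the empirical
distribution\cite{GK}, does not control rare spacings, whereas
(\ref{eq:spacing}) controls every spacing in the window. Write
$J=[E_-,E_+]$ and $\Lambda=L[\cN(E_+)-\cN(E_-)]$. The indices in
(\ref{eq:spacing}) form an interval whose end points are
$L\cN(E_\pm)+o(L)$ in probability. With probability tending to one, this
interval lies between two deterministic intervals that each contain
$\Lambda+o(L)$ integers. The largest and the smallest of the independent
variables $\xi_n$ have the same limit laws on both. Since
$L^{-1/2+\epsilon}\log L\to0$, we obtain for any flux
\begin{equation}
  \label{eq:extreme}
  \text{Prob}\bigl(\max S_n\le\log\Lambda+t\bigr)\to\exp(-e^{-t})
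  \quad(t\in\mathbb{R}),\qquad
  \text{Prob}\bigl(\Lambda\min S_n>t\bigr)\to e^{-t}\quad(t\ge0).
\end{equation}

\section{Conclusion}
\label{sec:conc}

We used the integral of the logarithmic derivative around a ring to
perform disorder averages exactly, at any length, flux and strength of
white noise disorder. Its exponential moments are differences of quartic
oscillator partition functions (\ref{eq:moments}), which gives the density
of states (\ref{eq:dos}). Its real part, integrated over the gaps, gives
independent exponential variables (\ref{eq:free}), so that the effective
theory in these variables is free. For long rings we obtained the
exponentially small corrections to the infinite system (\ref{eq:corr}), a
description of all the spacings in a macroscopic window
(\ref{eq:spacing}), and the laws of the extreme spacings
(\ref{eq:extreme}).

The wave-function correlator and the conductivity considered in
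Ref.~\onlinecite{vBS} are represented exactly by (\ref{eq:free_b}), but
they depend on the angles, and we have not evaluated them in closed form.
We have shown the rate $\delta(E)$ to be exact only for $E\ge0$. Both of
our methods are one dimensional, and higher dimensions are not treated
here.

\appendix

\section{Semigroups and traces}
\label{sec:traces}

We first define the operators. We have $(T+X)\ell_n=(4n+2s)\ell_n$ and
$X^2\ge X-\frac14$, so the form sum $T+X^2$ has a Hilbert--Schmidt
resolvent. Relative to it, $X$ is form bounded with arbitrarily small
bound. For $|\re\alpha-\pi/6|<\pi/4$ consider
\begin{equation}
  H(\alpha)=\tfrac12\bigl(e^{-2\ii\alpha}X^2-\ii e^{\ii\alpha}T
  -\ii e^{-\ii\alpha}EX\bigr).
\end{equation}
The coefficients of $T$ and $X^2$ in $H(\alpha)/\omega$ have positive real
part. These operators are therefore given by closed sectorial forms on the
form domain of $T+X^2$, and make up an analytic family of type (B) with
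compact resolvent\cite{Kato}. We have $H(0)=H_s$ and $H(\pi/6)=K_s$.

We now use the complex scaling argument\cite{Simon}. A real dilation of
$r$ is unitary and shifts $\alpha$ by an imaginary number. The power sums
of the eigenvalues inside a small contour are analytic in $\alpha$ and
invariant under such shifts, so they are locally constant. The algebraic
multiplicity of any given number as an eigenvalue is thus independent of
$\alpha$.

Next we justify (\ref{eq:H}). For $\im E\ge0$ the form of $H_s$ has
non-negative real part. Since its resolvent is compact, $H_s+1$ is
invertible, and $-H_s$ generates a contraction semigroup. Let $f$ be in
the domain of $H_s$, and let $\chi_R(r)=\chi(r/R)$, where $\chi$ is
smooth, compactly supported and equal to one near zero. Integrating by
parts in the form shows that $\chi_Rf$ is in the domains of $T$ and $X^2$,
and that
\begin{equation}
  H_s(\chi_Rf)=\chi_RH_sf+\tfrac{\ii}{2}
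  \Bigl[2\chi_R'f'+\Bigl(\chi_R''+\frac{2s-1}{r}\chi_R'\Bigr)f\Bigr]
  \to H_sf\qquad(R\to\infty).
\end{equation}
Hence $H_s$ is the closure of the operator sum of $-\ii T/2$ and
$(X^2-\ii EX)/2$. Trotter's theorem\cite{Trotter} states that the product
formula holds for two contraction semigroups whenever the closure of the
sum of their generators generates a contraction semigroup, and so it
applies.

To study the dependence on $s$, we use the normalized basis $\ell_n$. By
the Laguerre recurrence, $X$ and $T$ are the tridiagonal matrices
\begin{equation}
  \label{eq:jacobi}
  X_{nn}=T_{nn}=2n+s,\qquad -X_{n,n+1}=T_{n,n+1}=\sqrt{(n+1)(n+s)}.
\end{equation}
By Carleman's criterion they are essentially self-adjoint on finite
sequences. They differ from their values at $s=1$ by bounded matrices,
which extend analytically in $\sqrt s$ to $\re s>-1$. Thus $2K_s/\omega$
is the fixed operator $(T+X^2)_{s=1}$ plus a perturbation that is analytic
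in $(\sqrt s,E)$ and has arbitrarily small relative form bound, locally
uniformly in these parameters.

Since $|\arg\omega|<\pi/2$, the numerical range of $K_s$ lies in a
translated sector of half-angle less than $\pi/2$, and $e^{-LK_s}$ is an
analytic semigroup that depends analytically on the
parameters\cite{Kato}. For large $C$, the bound
\begin{equation}
  \|e^{-LK_s}\|_1\le\|(K_s+C)^{-1}\|_{\text{HS}}^2\,
  \|(K_s+C)^2e^{-LK_s}\|
\end{equation}
shows that the trace norm is locally bounded, so the trace is analytic.
Changing the sign of the first basis vector reverses the sign of
$\sqrt s$. The trace and the simple eigenvalue $\mu_*$ are therefore
analytic in $s$ itself. At $s=0$ the first row and column of
(\ref{eq:jacobi}) vanish, and the remaining entries are those for $s=2$.
This gives $K_0=0\oplus K_2$ and $Z_0=1+Z_2$.

Both $\Tr e^{-LK_s}$ and, for $\im E>0$, $\Tr e^{-LH_s}$ equal the sum in
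(\ref{eq:Z}). Indeed, by Lidskii's theorem each trace is the sum of the
non-zero eigenvalues. The generalized eigenspace of such an eigenvalue is
finite dimensional and invariant under the semigroup. It is therefore the
direct sum of the generalized eigenspaces of those $\mu_j^{(s)}$ for which
$e^{-L\mu_j^{(s)}}$ equals that eigenvalue.

Finally we prove (\ref{eq:Zbound}). For real $s>0$ and any $k>0$,
completing the square in $X$ gives the form inequality
\begin{equation}
  \re K_s\ge\tfrac14(T+X^2-2|E|X)
  \ge\tfrac14(T+k^2X)-\tfrac1{16}(k^2+2|E|)^2.
\end{equation}
The right hand side has the eigenvalues
$d_n=k(n+s/2)-(k^2+2|E|)^2/16$, $n\ge0$. Order the $\mu_j^{(s)}$, $j\ge0$,
by increasing real part. Schur triangularization gives orthonormal vectors
in which $K_s$ has the diagonal elements $\mu_j^{(s)}$, so the variational
principle gives $\sum_{j\le n}\re\mu_j^{(s)}\ge\sum_{j\le n}d_j$ for all
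$n$. Since $e^{-Lx}$ is convex and decreasing, this majorization implies
$\sum_je^{-L\re\mu_j^{(s)}}\le\sum_ne^{-Ld_n}$. Taking $k=s^{1/3}\ge1$ and
using $(k^2+2|E|)^2\le2k^4+8|E|^2$ yields (\ref{eq:Zbound}).

\section{Moment estimates}
\label{sec:moments}

We first prove (\ref{eq:contract}). Fix $E$ and a small constant
$x_0\le1$. Let $\tau$ be the smallest of $x_0$, $L$ and the first point at
which $|B|=1$. By the Gaussian tail of the maximum of $|B|$, $1/\tau$ has
all moments, uniformly for $L\ge1$. On $[0,\tau]$ the coefficients of
(\ref{eq:system}) are bounded. For initial data with
$|\psi_0|^2+|\psi_0'|^2=1$, integration gives
\begin{equation}
  |\psi(x)-\psi_0-\psi_0'x|\le|\psi_0|x+Cx^2.
\end{equation}
Put $D=|\psi_0|+\tau|\psi_0'|$, so that $D\ge\tau$. In $L^2(0,\tau)$ the
linear function has norm at least $c\tau^{1/2}D$, while the error has norm
at most $C\tau^{3/2}D$. For small $x_0$ we thus have
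$\int_0^\tau|\psi|^2dx\ge c\tau^3$. Now normalize $\psi(0)=1$ and
integrate (\ref{eq:current}). If $\im\bar\psi\psi'\ge0$ at $x=L$, then
\begin{equation}
  \label{eq:weyl}
  \im\phi(0)\ge\im E\int_0^L|\psi|^2dx\ge a\,(1+|\phi(0)|^2),\qquad
  a=c\tau^3\im E,
\end{equation}
which proves (\ref{eq:contract}).

We turn to (\ref{eq:concentration}), and write
$\|f\|_p^p=\int_{J'}\langle|f|^p\rangle dE$. All spatial intervals below
have length at least one. Let $m(E)$ be meromorphic, with $\im m>0$ for
$\im E>0$. The functions $\re(m/\ii)^{\pm1/2}$ are positive and harmonic
in the upper half plane, and are at least $|m|^{\pm1/2}/\sqrt2$. Their
Poisson representations give Kolmogorov's inequality,
\begin{equation}
  \label{eq:kolmogorov}
  \int_{J'}|m(E)|^{\pm1/2}dE\le C\,|m(\ii)|^{\pm1/2}.
\end{equation}

We apply this to $-M_{11}/M_{12}$ and $-M_{21}/M_{22}$, which are the
values of $\phi(0)$ when $\psi(L)=0$ and when $\psi'(L)=0$. We also apply
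it to $-M_{22}/M_{12}$, which is the first of these functions for the
reflected potential. By (\ref{eq:weyl}) at $E=\ii$, each satisfies
$a\le\im m(\ii)\le|m(\ii)|\le1/a$ with its own $a$. Since
$|\log x|^p\le C(x^{1/2}+x^{-1/2})$, (\ref{eq:kolmogorov}) gives
\begin{equation}
  \label{eq:logm}
  \|\log|m|\|_p\le C
\end{equation}
for each of them, uniformly in the length. The same holds for the sum of
any two such functions, as their imaginary parts cannot cancel.

It follows that the logarithms of the moduli of all entries of $M$, and of
$\Tr M$, are within $C$ of $\log|M_{12}|$ in the norm $\|\cdot\|_p$. Since
$\log|\Tr M/2|\le\im\kappa\le\log\|M\|$, the same is true of $\im\kappa$
and $\log\|M\|$. If $M$ and $\tilde M$ belong to adjacent intervals, then
\begin{equation}
  (\tilde MM)_{12}=\tilde M_{12}M_{12}
  \left(\frac{\tilde M_{11}}{\tilde M_{12}}+\frac{M_{22}}{M_{12}}\right),
\end{equation}
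and the last factor obeys (\ref{eq:logm}). Thus $\im\kappa$ is additive up
to a bounded error. So is $\re\kappa$, by section \ref{sec:kappa}. Writing
$\kappa_I$ for the quasi-momentum of the potential on an interval $I$, we
have for adjacent intervals
\begin{equation}
  \label{eq:additive}
  \|\kappa_{I\cup I'}-\kappa_I-\kappa_{I'}\|_p\le C.
\end{equation}

Let $\kappa_L=\kappa_{[0,L]}$. For the mean, (\ref{eq:additive}) gives
$\|\langle\kappa_{2L}\rangle-2\langle\kappa_L\rangle\|_p\le C$. Hence
$\langle\kappa_{2^jL}\rangle/(2^jL)$ converges in $L^p(J')$, and its limit
is $\kappa_\infty$ by the definitions of $\cN$ and $\gamma$. Summing the
geometric series gives
$\|\langle\kappa_L\rangle-L\kappa_\infty\|_p\le C$.

For the fluctuations, let $W(L)=\|\kappa_L-\langle\kappa_L\rangle\|_p$. We
cut an interval of length $kL$ into $k$ equal pieces, whose potentials are
independent. The Marcinkiewicz--Zygmund inequality at each energy,
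together with (\ref{eq:additive}), gives
\begin{equation}
  W(kL)\le C_p\sqrt k\,W(L)+2Ck,
\end{equation}
where $C_p$ depends only on $p$. Fix $k\ge2$ with $C_p\le k^{\epsilon'}$.
By (\ref{eq:apriori}), $W$ is bounded on $[1,k]$, and iteration gives
$W(L)\le CL^{1/2+\epsilon'}$. This proves (\ref{eq:concentration}).

\end{document}
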